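\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\hs}[1]{\|#1\|_{\mathrm{HS}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A quantitative Balian-Low theorem at every density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how well an orthonormal system can be localized in time and
frequency when it occupies a fraction $1-\delta$ of the time-frequency
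plane. Up to constants in front and in the exponent, the least possible
energy outside an $R\times L$ box is $(RL)^{-1}\e^{-\delta RL}$. The lower
bound needs no Gabor structure. It holds in all dimensions, and it extends
to biorthogonal systems and to redundant Gabor frames on lattices.
\end{abstract}

\maketitle

\section{Introduction}

For $f\in L^2(\R)$, a point $\lambda=(a,b)\in\R^2$ and $R,L>0$, put
\begin{equation*}
 \tail_{R,L}(f,\lambda)=\int_{|x-a|>R}|f(x)|^2\dif x
 +\int_{|\xi-b|>L}|\hat f(\xi)|^2\dif\xi ,
\end{equation*}
where $\hat f(\xi)=\int f(x)\e^{-2\pi\im x\xi}\dif x$. For a single
function this quantity can be exponentially small, but no smaller. By the
work of Fuchs \cite{F} (see also \cite{Naz}), there are $0<c_0\le1$ and
$C_0>0$ such that
\begin{equation}\label{fuchs}
 \tail_{R,L}(f,\lambda)\ge c_0\,\e^{-C_0RL}\norm f^2
 \qquad\text{for all } f,\lambda,R,L .
\end{equation}

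Functions that fill the whole plane are much less concentrated. Nitzan and
Olsen \cite{NO} sharpened the Balian-Low theorem \cite{Bal,Low} by proving
that if $\{\e^{2\pi\im nx}g(x-m)\}_{m,n\in\Z}$ is a Riesz basis, then
\begin{equation}\label{no}
 \tail_{R,L}(g,0)\ge \frac{c}{RL},\qquad R,L\ge1 .
\end{equation}

The usual way around \eqref{no} is to give up some density, and to use an
orthonormal system that is slightly incomplete or a tight frame that is
slightly redundant. Exponentially decaying generators are then available
\cite{BJ,CP}. This raises a basic question: how much localization does a
given loss of density buy?

We answer this for arbitrary orthonormal systems. The \emph{upper density}
of a sequence $\{\lambda_n\}$ in $\R^{2d}$ is
$\limsup_{r\to\infty}r^{-2d}\sup\#\{n:\lambda_n\in I\}$, where the
supremum is over the axis-parallel cubes $I$ of side $r$.

\begin{theorem}\label{main}
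There are absolute constants $c,C>0$ with the following property. Let
$\{f_n\}$ be an orthonormal system in $L^2(\R)$, and let
$\{\lambda_n\}\subset\R^2$ have upper density at least $1-\delta$, where
$0\le\delta<1$. If $RL\ge1$, then
\begin{equation}\label{main estimate}
 \sup_n\,\tail_{R,L}(f_n,\lambda_n)\ge\frac{c}{RL}\,\e^{-C\delta RL}.
\end{equation}

Only the constants can be improved: for all such $\delta,R,L$ there is an
orthonormal Gabor system, on a rectangular lattice of density $1-\delta$,
for which the left-hand side is at most $C(RL)^{-1}\e^{-2\delta RL}$.
\end{theorem}

Thus \eqref{fuchs} and the orthonormal case of \eqref{no} are the two ends
of one inequality, whose exponent measures the unoccupied part of the box.
Read as a density theorem, \eqref{main estimate} says that orthonormal
functions with tails at most $\varepsilon<c/RL$ have upper density at most
\begin{equation*}
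 1-\frac{1}{C\,RL}\log\frac{c}{\varepsilon RL}.
\end{equation*}

Earlier extensions of \eqref{no}, to several variables \cite{T,NP} and to
finite dimensions \cite{NO2}, concern lattices at the critical density. For
well localized windows on irregular sets, strict density inequalities were
proved in \cite{AFK,GOR}. The lattices that admit Schwartz windows are
classified in \cite{CP}, and the frame bounds of the Gaussian near the
critical density are estimated in \cite{BGL}. To our knowledge, the
dependence on $\delta$ in \eqref{main estimate} is new even for Gabor
systems on rectangular lattices.

The Zak transform is not available in our setting. Instead we apply
\eqref{fuchs} to the centre of mass of the Slater determinant
$f_1\wedge\dots\wedge f_N$, which shows that the centre of mass has large
exponential moments. On the other hand, if the $f_n$ nearly fill a region
of the plane, then only about $\delta N$ dimensions are free to contribute
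to these moments. Comparing the two facts gives \eqref{main estimate}.

Section \ref{prelim} contains the two determinant estimates just described.
In Section \ref{proof} we prove Theorem \ref{main}, together with a version
for biorthogonal systems in $\R^d$. In Section \ref{related} we recover
\eqref{no} for Riesz bases and treat Gabor frames. There we also find the
best Gaussian decay rate of a pair of dual windows, with a constant that is
asymptotically exact at the critical density.

\section{Preliminaries}\label{prelim}

Several ingredients of this section have known sources. The canonical
commutation relation was used to prove the Balian-Low theorem by Battle
\cite{Bat}. The generating function of the centre of mass of a many-particle
state appears in the theory of polarization \cite{SWM}. For lattice Gabor
systems, the infinitesimal form of Lemma \ref{lower} corresponds to the
bound of the energy of a projection by its Chern number, see \cite{DLL}.
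Conjugation by exponential weights is the device of Combes and Thomas
\cite{CT}, and the count of dimensions in Section \ref{landau} is Landau's
\cite{Lan}.

\subsection{Notation}

On $L^2(\R^d)$, let $X$ be multiplication by $x_1$ and let
$D=(2\pi\im)^{-1}\partial/\partial x_1$. We shall also use spaces
\begin{equation*}
 \HH=L^2(\R^d)\oplus L^2(\Omega),
\end{equation*}
where $\Omega$ is a measure space, and where $X$ and $D$ act on the second
summand as multiplication by two real functions. The projection onto that
summand is denoted by $P_\Omega$.

For a linear map $F:\C^N\to\HH$ we write $V(F)=\det(F^*F)$. This is the
Gram determinant of the columns $Fe_1,\dots,Fe_N$. The operator norm is
$\norm{\cdot}$ and the Hilbert-Schmidt norm is $\hs{\cdot}$. In Sections
\ref{prelim} and \ref{proof}, the letters $c$ and $C$ stand for positive
absolute constants, not always the same.

\subsection{An uncertainty principle for determinants}

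\begin{lemma}\label{lower}
Let $s,t>0$, and let $F:\C^N\to\HH$ be injective, with columns in the
domains of $\e^{\pm sX}$ and $\e^{\pm tD}$. Suppose that the orthogonal
projection $\Pi$ onto the range of $F$ satisfies
$\tr(\Pi P_\Omega)\le N/4$. Then
\begin{equation*}
 \sum_{\pm}\log V(\e^{\pm sX}F)+\sum_\pm\log V(\e^{\pm tD}F)
 \ge 4\log V(F)+c\,stN-C\log(2N).
\end{equation*}
\end{lemma}

\begin{proof}
Let $\Psi=Fe_1\wedge\dots\wedge Fe_N\in\HH^{\otimes N}$, normalized so
that $\norm\Psi^2=V(F)$. Let $\XX$ and $\DD$ be the sums of the $N$ copies
of $X$ and $D$ that act on the individual factors. Then
\begin{equation*}
 V(\e^{\pm sX}F)=\norm{\e^{\pm s\XX}\Psi}^2,\qquad
 V(\e^{\pm tD}F)=\norm{\e^{\pm t\DD}\Psi}^2 .
\end{equation*}

Write $\HH^{\otimes N}=\bigoplus_{k=0}^N\HH_k$, where $\HH_k$ is spanned by
the tensors with $k$ factors in $L^2(\R^d)$ and $N-k$ factors in
$L^2(\Omega)$. Each $\HH_k$ reduces $\XX$ and $\DD$. Since $\Psi$ is a
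multiple of the wedge product of an orthonormal basis of the range of $F$,
the mean of $N-k$ in the state $\Psi/\norm\Psi$ is
$\tr(\Pi P_\Omega)\le N/4$. Hence there is $k\ge N/2$ for which the
component of $\Psi$ in $\HH_k$ has squared norm at least $V(F)/2N$. Let $h$
be this component divided by its norm, and put
\begin{equation*}
 m=\log\big(\norm{\e^{s\XX}h}\,\norm{\e^{-s\XX}h}\,
 \norm{\e^{t\DD}h}\,\norm{\e^{-t\DD}h}\big).
\end{equation*}
It suffices to show that $m\ge c\,stk-C$.

Adding real constants to $\XX$ and $\DD$ does not change $m$. So we may
assume that the first two norms are equal, and likewise the last two. By
the Cauchy-Schwarz inequality, the product of each pair is at least $1$.
Therefore $m\ge0$, and the square of each norm is at most $\e^m$. For
$w\ge m$, Chebyshev's inequality now shows that the spectral sets
$\{|\XX|>w/s\}$ and $\{|\DD|>w/t\}$ each carry at most $2\e^{-w}$ of the
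energy of $h$.

On $\HH_k$, the pair $(\XX,\DD/k)$ satisfies the same Weyl relations as
$(X,D)$ on $L^2(\R)$. By the Stone-von Neumann theorem it is a direct sum
of copies of that pair. Summing \eqref{fuchs} over the copies, we get
\begin{equation*}
 4\e^{-w}\ge c_0\exp\Big(-\frac{C_0w^2}{stk}\Big).
\end{equation*}
With $w=m+2\log(4/c_0)$ this gives $w/2\le C_0w^2/(stk)$, that is,
$w\ge stk/2C_0$.
\end{proof}

\subsection{Systems that nearly fill a subspace}

In the next two lemmas, $W$ is a subspace of dimension at most $N+H$, where
$H\ge0$ is an integer, and $Q$ is the orthogonal projection onto $W^\perp$.

\begin{lemma}\label{upper}
Let $F,F':\C^N\to\HH$ satisfy $F'^*F=I$, and put $\kappa=\norm F\norm{F'}$.
Then
\begin{equation*}
 0\le\log V(F)+\log V(F')\le 2H\log\kappa
 +\big(\kappa\norm{F'}\hs{QF}+\norm F\hs{QF'}\big)^2 .
\end{equation*}
\end{lemma}

\begin{proof}
Let $G=F^*F$, and let $\Pi=FG^{-1}F^*$ be the projection onto the range of
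$F$. Then $\Pi F'=FG^{-1}$. It follows that $\norm{G^{-1/2}}\le\norm{F'}$
and that
\begin{equation*}
 G^{1/2}F'^*F'G^{1/2}=I+Y^*Y,\qquad Y=(I-\Pi)F'G^{1/2}.
\end{equation*}
If $s_1\ge s_2\ge\dots$ are the singular values of $Y$, then
$V(F)V(F')=\prod(1+s_j^2)$, and each factor lies between $1$ and
$\kappa^2$. This proves the left inequality and gives
\begin{equation}\label{split}
 \log V(F)+\log V(F')\le2H\log\kappa+\sum_{j>H}s_j^2 .
\end{equation}

Enlarging $W$, we may assume that $\dim W=N+H$. Then $W=W_0\oplus W_1$
orthogonally, with $W_0\subset\ker\Pi$, $\dim W_0=H$ and $\dim W_1=N$.
Let $P_0,P_1$ be the projections onto $W_0,W_1$. We have
\begin{equation*}
 \hs{(I-\Pi)P_1}^2=N-\tr(\Pi P_1)=\tr(\Pi Q)=\hs{QFG^{-1/2}}^2
 \le\norm{F'}^2\hs{QF}^2 .
\end{equation*}
Now write $Y=(I-\Pi)(P_0+P_1+Q)F'G^{1/2}$. The first of the three terms has
rank at most $H$. The other two have Hilbert-Schmidt norms at most
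$\kappa\norm{F'}\hs{QF}$ and $\norm F\hs{QF'}$. The sum in \eqref{split} is
the squared Hilbert-Schmidt distance from $Y$ to the operators of rank at
most $H$, so the lemma follows.
\end{proof}

We will have to truncate our functions, and this destroys exact
biorthogonality. The defect is stored in the summand $L^2(\Omega)=\C^N$.

\begin{lemma}\label{defect}
Let $T,T':\C^N\to L^2(\R^d)$ have norms at most $\kappa$, where
$\kappa\ge2$, and let $W\subset L^2(\R^d)$. Put $E=I-T'^*T$, define maps
into $L^2(\R^d)\oplus\C^N$ by
\begin{equation*}
 F=(T,2E),\qquad F'=(T',2E^*),
\end{equation*}
and set $\Phi(T,T')=\log V(F)+\log V(F')+2\re\tr E$. Then $F^*F$ and
$F'^*F'$ are bounded below by $1/(2\kappa^2)$, and
\begin{equation*}
 -4\hs E^2\le\Phi(T,T')\le CH\log\kappa
 +\kappa^{C}\big(\hs E^2+\hs{QT}^2+\hs{QT'}^2\big).
\end{equation*}
\end{lemma}

\begin{proof}
The first claim follows from $\norm x\le\kappa\norm{Tx}+\norm{Ex}$ and
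$\norm x\le\kappa\norm{T'x}+\norm{E^*x}$.

Use the singular value decomposition to write $E=E_1+E_2$, where $E_2$
collects the singular values greater than $1/2$. Let $4U$ be the
Moore-Penrose inverse of $E_2$. Then $\norm U\le1$ and $4EUE=E_2$. The map
$F''=(T',2U^*E^*)$ therefore satisfies
\begin{equation*}
 F''^*F=I-E+E_2=I-E_1=:M,\qquad\norm{M^{-1}}\le2 .
\end{equation*}
We apply Lemma \ref{upper} to $F$ and $F''(M^*)^{-1}$. All operator norms
involved are at most $\kappa^C$, so we obtain
\begin{multline*}
 0\le\log V(F)+\log V(F'')-2\log|\det M|\\
 \le CH\log\kappa+\kappa^{C}\big(\hs E^2+\hs{QT}^2+\hs{QT'}^2\big).
\end{multline*}

It remains to replace $F''$ by $F'$, and $-\log|\det M|$ by $\re\tr E$. We
have
\begin{equation*}
 (2\norm F)^{-2}\le F''^*F''\le F'^*F'\le F''^*F''+4EE^*,
\end{equation*}
whence $0\le\log V(F')-\log V(F'')\le16\norm F^2\hs E^2$. The power series
of the logarithm gives $\big|\log|\det M|+\re\tr E_1\big|\le\hs{E_1}^2$,
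and $|\tr E_2|\le2\hs{E_2}^2$ by the choice of $E_2$. Combining these
estimates proves the lemma.
\end{proof}

\subsection{The dimension of a large cube}\label{landau}

Let $I_1\times I_2\subset\R^d\times\R^d$ be a cube of side $r$, and let
$J_1,J_2$ be the cubes of side $r+\sqrt r$ concentric with $I_1,I_2$. Let
$P_{J_1}$ be the projection onto the functions supported in $J_1$, and
$\hat P_{J_2}$ the projection onto those whose Fourier transform is
supported in $J_2$. For $\Gamma=P_{J_1}\hat P_{J_2}P_{J_1}$ we have
\begin{equation*}
 \tr\Gamma=|J_1||J_2|,\qquad
 \tr\Gamma^2=\int|\widehat{\mathbf 1_{J_2}}(x)|^2\,|J_1\cap(J_1+x)|\dif x ,
\end{equation*}
and both are $(1+o(1))r^{2d}$ as $r\to\infty$.

From now on, $W$ is the span of the eigenfunctions of $\Gamma$ with
eigenvalue $\mu>1/2$. Such eigenvalues satisfy $1\le\mu+2\mu(1-\mu)$, so
\begin{equation}\label{dim}
 \dim W\le(1+o(1))r^{2d}.
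\end{equation}
Moreover $Q\le2(I-\Gamma)$ on $L^2(\R^d)$, which gives
\begin{equation}\label{leak}
 \norm{Qh}^2\le6\big(\norm{h-P_{J_1}h}^2+\norm{h-\hat P_{J_2}h}^2\big).
\end{equation}

\section{Proof of Theorem \ref{main}}\label{proof}

We prove the lower bound in a more general form. A system $\{f_n\}$ has
\emph{Bessel bound} $B$ if $\norm{\sum x_nf_n}^2\le B\sum|x_n|^2$ for all
finite sequences of scalars $x_n$.

\begin{definition}
Let $\lambda_n=(a_n,b_n)\in\R^d\times\R^d$. A system $\{f_n\}$ in
$L^2(\R^d)$ is \emph{$(R,L,\varepsilon)$-localized} at $\{\lambda_n\}$ if
there are bounded measurable sets $S\subset\{|x_1|\le R\}$ and
$K\subset\{|\xi_1|\le L\}$ such that, for every $n$,
\begin{equation*}
 \int_{x-a_n\notin S}|f_n(x)|^2\dif x
 +\int_{\xi-b_n\notin K}|\hat f_n(\xi)|^2\dif\xi\le\varepsilon .
\end{equation*}
\end{definition}

\begin{theorem}\label{general}
Let $\{f_n\}$ and $\{f_n'\}$ be biorthogonal systems in $L^2(\R^d)$, both
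with Bessel bound $B$. Suppose that both are $(R,L,\varepsilon)$-localized
at a sequence $\{\lambda_n\}$ of upper density at least $1-\delta$, where
$0\le\delta<1$ and $RL\ge1$. Then
\begin{equation*}
 \varepsilon\ge\frac{c\,B^{-C}}{RL}\,\e^{-C\delta RL}.
\end{equation*}
The constants do not depend on $d$.
\end{theorem}

The case $d=1$, $f_n'=f_n$, $B=1$ is \eqref{main estimate}. Note that
biorthogonality forces $B\ge1$ and $\norm{f_n}^2\ge1/B$.

\subsection{Truncation}\label{truncation}

Assume that $\delta\le1/2$. There are cubes of side $r\to\infty$ in each of
which we can select $N=(1-\delta+o(1))r^{2d}$ of the points $\lambda_n$. We
number them $\lambda_1,\dots,\lambda_N$ and let $W$ be the subspace of
Section \ref{landau}. By \eqref{dim} we may take
\begin{equation}\label{holes}
 H\le(2\delta+o(1))N .
\end{equation}
Here and below, $o(\cdot)$ refers to $r\to\infty$ with all other parameters
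fixed. Let $p_n$ and $q_n$ be the first coordinates of $a_n$ and $b_n$.

Fix once and for all a smooth function $\phi$ supported in $[-3,3]$, with
$0\le\phi\le1$ and $\phi=1$ on $[-2,2]$. Given $1\le\tau\le RL$, let
\begin{equation*}
 \chi=\phi*\omega,\qquad\omega(s)=\sqrt{\tau/\pi}\,\e^{-\tau s^2}.
\end{equation*}
Define $T^\circ,T:\C^N\to L^2(\R^d)$ by
\begin{equation*}
 T^\circ e_n=f_n,\qquad
 Te_n=\chi\Big(\frac{X-p_n}R\Big)\chi\Big(\frac{D-q_n}L\Big)f_n .
\end{equation*}
Finally, let $(Z,z)$ be either of the two pairs
\begin{equation*}
 \big(X/R,\ \mathrm{diag}(p_n/R)\big),\qquad
 \big(D/L,\ \mathrm{diag}(q_n/L)\big),
\end{equation*}
and put $T_v=\e^{vZ}T\e^{-vz}$ for real $v$.

\begin{lemma}\label{cut}
Let $\{f_n\}$ have Bessel bound $B\ge1$ and be
$(R,L,\e^{-\tau})$-localized at $\{\lambda_n\}$. Then
$\hs{T^\circ-T}^2\le16BN\e^{-\tau}$, and for $|v|\le\tau$ we have
\begin{equation*}
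 \norm{T_v}\le C\sqrt B\,\e^{C|v|},\qquad
 \hs{QT_v}^2\le CN\e^{C|v|-\tau}+o(N).
\end{equation*}
\end{lemma}

\begin{proof}
We have $0\le\chi\le1$, and $1-\chi\le\e^{-\tau}$ on $[-1,1]$. Hence
$\norm{f_n-Te_n}\le2(\sqrt B\e^{-\tau}+\e^{-\tau/2})$, which gives the
first claim.

Write $\norm m_A=\int|\hat m|$; this norm is invariant under dilations.
From $\e^{vs}\chi=(\e^{vs}\phi)*(\e^{vs}\omega)$ and
$\chi(\cdot+\im w)=\phi*\omega(\cdot+\im w)$ we get
\begin{equation*}
 \norm{\e^{vs}\chi(s)}_A\le C\e^{4|v|+v^2/4\tau},\qquad
 \norm{\chi(\cdot+\im w)}_A\le C\e^{\tau w^2}.
\end{equation*}
We also have
\begin{equation*}
 \e^{vD/L}\chi\Big(\frac{X-p_n}R\Big)
 =\chi\Big(\frac{X-p_n}R+\im w\Big)\e^{vD/L},\qquad w=-\frac{v}{2\pi RL},
\end{equation*}
and here $\tau w^2\le|v|$, because $|v|\le\tau\le RL$. So, for either
choice of $Z$,
\begin{equation*}
 T_ve_n=m_1(X-p_n)\,m_2(D-q_n)f_n,\qquad
 \norm{m_1}_A\norm{m_2}_A\le C\e^{C|v|},
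\end{equation*}
where $m_1,m_2$ depend neither on $n$ nor on $r$. By Fourier inversion,
\begin{equation*}
 T_ve_n=\iint\hat m_1(s)\hat m_2(t)\,\e^{-2\pi\im(sp_n+tq_n)}\,
 \e^{2\pi\im sX}\e^{2\pi\im tD}f_n\dif s\dif t .
\end{equation*}

A unitary operator and unimodular factors do not change the Bessel bound.
The estimate for $\norm{T_v}$ therefore follows from Minkowski's
inequality. For the last estimate, let $r$ be large. If
$|s|,|t|\le\sqrt r/4$, then $\e^{2\pi\im sX}\e^{2\pi\im tD}f_n$ has energy
at most $\e^{-\tau}$ outside $J_1$, and so does its Fourier transform
outside $J_2$. The remaining $(s,t)$ contribute $o(1)$ to the integral,
uniformly in $n$. Now apply \eqref{leak} and sum over $n$.
\end{proof}

\subsection{Proof of Theorem \ref{general}}

The next lemma compares the two estimates of Section \ref{prelim}.

\begin{lemma}\label{compare}
There is an absolute constant $C_1\ge1$ such that, in the setting of
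Theorem \ref{general}, if $\delta\le1/2$, $1+\log B\le u\le\tau\le RL$ and
$\varepsilon\le\e^{-\tau}$, then
\begin{equation}\label{key}
 \frac{u^2}{RL}\le C_1\big(\delta u+\e^{C_1u-\tau}\big).
\end{equation}
\end{lemma}

\begin{proof}
Since $u\ge1+\log B$, constants and powers of $B$ can be absorbed into
factors $\e^{Cu}$. Construct $T^\circ,T$ from $\{f_n\}$ and $T'^\circ,T'$
from $\{f'_n\}$. Let $E,F,F'$ be as in Lemma \ref{defect}, and let $X$ and
$D$ act on $\C^N$ as $\mathrm{diag}(p_n)$ and $\mathrm{diag}(q_n)$.

By biorthogonality, $E=(T'^\circ-T')^*T^\circ+T'^*(T^\circ-T)$, so Lemma
\ref{cut} gives $\hs E\le CB\sqrt N\e^{-\tau/2}$. Put
\begin{equation*}
 E_v=\e^{vz}E\e^{-vz}=I-(T'_{-v})^*T_v .
\end{equation*}
The second expression and Lemma \ref{cut} show that
$\hs{E_{\pm\tau}}\le\sqrt N\e^{C\tau}$. The first shows that $\hs{E_v}^2$
is a sum of exponentials in $v$ with nonnegative coefficients. By
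H\"older's inequality,
\begin{equation}\label{Ev}
 \hs{E_{\pm u}}\le\hs E^{1-u/\tau}\hs{E_{\pm\tau}}^{u/\tau}
 \le\sqrt N\e^{Cu-\tau/2}.
\end{equation}

Next, observe that
\begin{equation*}
 \e^{vZ}F\e^{-vz}=(T_v,2E_v),\qquad
 \e^{-vZ}F'\e^{vz}=(T'_{-v},2E_v^*),\qquad\tr E_v=\tr E .
\end{equation*}
The determinants of $\e^{-vz}$ and $\e^{vz}$ cancel, and so
\begin{equation}\label{Phi}
 \Phi(T_v,T'_{-v})=\log V(\e^{vZ}F)+\log V(\e^{-vZ}F')+2\re\tr E .
\end{equation}
Let $\Sigma$ be the sum of \eqref{Phi} over $v=\pm u$ and over both choices
of $Z$. We apply Lemma \ref{defect} to each of the four terms, with
$\kappa=\e^{Cu}$. Together with \eqref{holes}, \eqref{Ev} and Lemma
\ref{cut}, it yields
\begin{equation}\label{Sigma up}
 \Sigma\le C\delta uN+N\e^{Cu-\tau}+o(N).
\end{equation}

We now bound $\Sigma$ from below. If $\Pi$ projects onto the range of $F$,
then by Lemma \ref{defect},
\begin{equation*}
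 \tr(\Pi P_\Omega)=\hs{2E(F^*F)^{-1/2}}^2\le N\e^{Cu-\tau},
\end{equation*}
and the same bound holds for $F'$. If $\e^{Cu-\tau}>1/4$, then \eqref{key}
holds for $C_1$ large, because $u^2/RL\le\e^u$. Otherwise Lemma \ref{lower}
applies to both $F$ and $F'$, with $s=u/R$ and $t=u/L$. Using also the left
inequality in Lemma \ref{defect}, we find that
\begin{equation}\label{Sigma low}
 \Sigma\ge4\Phi(T,T')+\frac{c\,u^2N}{RL}-C\log(2N)
 \ge\frac{c\,u^2N}{RL}-N\e^{Cu-\tau}-o(N).
\end{equation}
To obtain \eqref{key}, combine \eqref{Sigma up} and \eqref{Sigma low},
divide by $N$, and let $r\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Put
\begin{equation*}
 u=1+\log B+2C_1\delta RL,\qquad\tau=C_1u+\log(4C_1RL).
\end{equation*}
It is enough to show that $\varepsilon\ge c\,\e^{-Cu}/RL$.

Suppose first that $\tau\le RL$. Then $\delta\le1/2$, and the right-hand
side of \eqref{key} is at most $u^2/(2RL)+1/(4RL)$. So \eqref{key} fails,
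and Lemma \ref{compare} gives
$\varepsilon>\e^{-\tau}=\e^{-C_1u}/(4C_1RL)$.

If $\tau>RL$, then $RL\le Cu$. In this case we apply \eqref{fuchs} to one
of the functions $f_n$ in the variable $x_1$, and integrate over the other
variables. This gives $\varepsilon\ge c_0B^{-1}\e^{-Cu}$, as required.
\end{proof}

\subsection{Sharpness}\label{sharp}

It remains to construct the systems in the second part of Theorem
\ref{main}. We combine the painless construction of \cite{DGM} with a
spectral factorization.

Let $n=\max(2,\lfloor2\delta RL\rfloor)$. Let $p(s)$ be the probability
density proportional to $(\sin y/y)^{2n}$, where $y=2\pi Ls/n$. Then
$\hat p$ is supported in $[-2L,2L]$, and
\begin{equation}\label{p}
 \int_{|s|>\delta R}|s|\,p(s)\dif s\le\frac CL\,\e^{-2\delta RL}.
\end{equation}
Indeed, if $\delta RL<1$, then $n=2$ and \eqref{p} is clear. Otherwise
$|s|>\delta R$ implies $|y|>\pi$, and \eqref{p} follows from
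$\int(\sin y/y)^{2n}\dif y\ge2(5/6)^{2n}$ and
$\int_{|y|>\pi}|y|^{1-2n}\dif y=\pi^{2-2n}/(n-1)$.

Put $\ell=2(1-\delta)R$ and $G=\ell^{-1}\mathbf 1_{[-\ell/2,\ell/2]}*p$.
Then $G>0$ and $\sum_kG(x+k\ell)=1/\ell$. The fraction of
$[s-\ell/2,s+\ell/2]$ that lies outside $[-R,R]$ is zero for
$|s|\le\delta R$, and it never exceeds $|s|/R$. So \eqref{p} gives
\begin{equation*}
 \eta:=\int_{|x|>R}G(x)\dif x\le\frac C{RL}\,\e^{-2\delta RL}.
\end{equation*}

A nonnegative integrable function with spectrum in $[-2L,2L]$ is the
squared modulus of an $L^2$ function with spectrum in $[-L,L]$
\cite[Section 7.5]{Boas}. Write $G=|h|^2$ in this way, and set
\begin{equation*}
 \sigma(x)=\ell\sum_{k:\,|x+k\ell|>R}G(x+k\ell),\qquad
 g=\frac{\mathbf 1_{[-R,R]}\,h}{\sqrt{1-\sigma}} .
\end{equation*}
The function $\sigma$ is $\ell$-periodic, and $\sigma<1$ because
$\ell\le2R$. Since $\sum_k|g(x+k\ell)|^2=1/\ell$ and $g$ is supported in
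$[-R,R]$, the system
\begin{equation*}
 \{\e^{2\pi\im kx/\ell}g(x-2Rj)\}_{j,k\in\Z}
\end{equation*}
is orthonormal. Its lattice has density $\ell/2R=1-\delta$. Finally,
\begin{equation*}
 \tail_{R,L}(g,0)\le\norm{g-h}^2
 =\eta+\frac1\ell\int_0^\ell\big(1-\sqrt{1-\sigma}\big)^2
 \le\eta+\frac1\ell\int_0^\ell\sigma=2\eta .
\end{equation*}
Theorem \ref{main} is proved. \qed

\section{Theorem \ref{main} and related results}\label{related}

\subsection{Riesz sequences}

When $\delta>0$, the hypothesis on the second system in Theorem
\ref{general} cannot be dropped. The Gaussian generates a Riesz sequence on
every planar lattice of density less than one \cite{SW}, and its tails do
not depend on $\delta$. In the range where $\delta RL$ is small, however,
one system is enough. The case $d=1$, $\delta=0$ of the next statement
contains \eqref{no}.

\begin{theorem}\label{riesz}
Let $\{f_n\}$ be a Riesz sequence in $L^2(\R^d)$ which is
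$(R,L,\varepsilon)$-localized at a sequence of upper density at least
$1-\delta$, where $0\le\delta<1$ and $RL\ge1$. Then
$\delta+\varepsilon\ge c/RL$, where $c>0$ depends only on the Riesz bounds.
\end{theorem}

\begin{proof}
In this proof, constants may depend on the Riesz bounds. By \eqref{fuchs}
we may assume that $RL$ is large. We may then also assume that
$\delta\le1/2$ and, increasing $\varepsilon$ if necessary, that
$\e^{-RL}\le\varepsilon\le1/RL$. Apply Lemma \ref{cut} with
$\tau=\log(1/\varepsilon)$, and put $\Delta=T^\circ-T$. Then
$\norm\Delta\le C$ and $\hs\Delta^2\le CN\varepsilon$.

Fix a real nonzero $k\in C_c^\infty(-1,1)$. For $M\ge1$, let $k_n(s,t)$ be
the function $k((s-p_n)/MR)\,k((t-q_n)/ML)$, normalized in $L^2(\R^2)$.
Take $\Omega=\R^d\times\R^2$, with $X$ and $D$ acting as multiplication by
$s$ and $t$, and define
\begin{equation*}
 Fe_n=(Te_n,\ \Delta e_n\otimes k_n).
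\end{equation*}

We claim that $F^*F\ge c$ if $M$ is a large constant. For $x\in\C^N$, write
$x(s,t)=(k_n(s,t)x_n)_n$. The lower Riesz bound gives
\begin{equation*}
 c\norm x^2\le\iint\norm{Tx(s,t)}^2\dif s\dif t
 +\iint\norm{\Delta x(s,t)}^2\dif s\dif t .
\end{equation*}
The second integral is $\norm{P_\Omega Fx}^2$. The first is the quadratic
form of the entrywise product of $T^*T$ with the matrix
$(\langle k_n,k_m\rangle)$. By Plancherel's theorem, this product is the
average of the conjugates of $T^*T$ by the matrices
\begin{equation*}
 \mathrm{diag}\big(\e^{2\pi\im(\sigma p_n/R+\sigma'q_n/L)/M}\big),
\end{equation*}
where $(\sigma,\sigma')$ has density proportional to
$|\hat k(\sigma)\hat k(\sigma')|^2$. For either choice of $z$, the entire
function $v\mapsto\e^{vz}T^*T\e^{-vz}$ is bounded by $C$ in the strip
$|\re v|\le1$, by Lemma \ref{cut}. Hence it is $C$-Lipschitz on the
imaginary axis. So the first integral differs from $\norm{Tx}^2$ by at most
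$C\norm x^2/M$, and the claim follows.

Fix such an $M$. For real $v$ with $|v|\le1$, the map
$F_v=\e^{vZ}F\e^{-vz}$ satisfies
\begin{equation}\label{Fv}
 \norm{F_v}\le C,\qquad\hs{QF_v}^2\le CN\varepsilon+o(N),
\end{equation}
where $Q$ now acts on all of $\HH$. Thus $\e^{vz}F^*F\e^{-vz}$ is also
bounded in the strip $|\re v|\le1$. By Cauchy's estimate, its inverse is
bounded by $C$ for $|v|\le u_0$, where $u_0>0$ is a small constant. It
follows that $F'=F(F^*F)^{-1}$ satisfies \eqref{Fv} for $|v|\le u_0$.

The maps $F$ and $F'$ have the same range, with
$\tr(\Pi P_\Omega)\le CN\varepsilon\le N/4$, and $V(F)V(F')=1$. Sum
$\log V(\e^{vZ}F)+\log V(\e^{-vZ}F')$ over $v=\pm u_0$ and both choices of
$Z$. By Lemma \ref{lower}, the sum is at least $cN/RL-o(N)$. By Lemma
\ref{upper}, applied to $F_v$ and $F'_{-v}$, it is at most
$CN(\delta+\varepsilon)+o(N)$.
\end{proof}

\subsection{Redundant Gabor frames}

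Write $\pi(a,b)g(x)=\e^{2\pi\im b\cdot x}g(x-a)$, and let
$\Lambda\subset\R^{2d}$ be a lattice of density $\rho$. Two functions
$g,\gamma$ are \emph{dual windows} if both Gabor systems have a Bessel
bound $B$ and
\begin{equation*}
 f=\sum_{\lambda\in\Lambda}\langle f,\pi(\lambda)\gamma\rangle\,
 \pi(\lambda)g,\qquad f\in L^2(\R^d).
\end{equation*}
In this case $\rho\ge1$. Moreover, by the Wexler-Raz relations and the
duality of Bessel bounds (see \cite{JL}), the functions $\sqrt\rho\,g$ and
$\sqrt\rho\,\gamma$ generate biorthogonal systems with Bessel bound $B$ on
the adjoint lattice $\Lambda^\circ$, which has density $1/\rho$.

Theorem \ref{general} therefore applies to every pair of dual windows, with
$\delta=1-1/\rho$. We let $S$ and $K$ exhaust the two slabs, and record the
outcome for tight frames.

\begin{corollary}
If $g$ generates a tight Gabor frame on a lattice of density $\rho$ in
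$\R^{2d}$, then for $RL\ge1$,
\begin{equation*}
 \int_{|x_1|>R}|g|^2+\int_{|\xi_1|>L}|\hat g|^2
 \ge\frac c{RL}\,\e^{-C(1-1/\rho)RL}\,\norm g^2 ,
\end{equation*}
with absolute constants $c,C>0$.
\end{corollary}

By the same duality, the windows of Section \ref{sharp} show that for $d=1$
this is sharp up to the constants, for every $\rho\ge1$.

\subsection{Gaussian decay}

Hardy's theorem limits the rate of Gaussian decay of a single function. For
dual windows the limit tends to zero at the critical density, and our
method finds its exact asymptotics. Let $d=1$, and put
$Z_y=2\pi(y_1X+y_2D)$ for $y\in\R^2$. We say that $g$ has \emph{Gaussian
rate} $\alpha>0$ if, for some constant $C$,
\begin{equation*}
 \norm{\e^{Z_y}g}\le C\e^{\pi|y|^2/\alpha},\qquad y\in\R^2 .
\end{equation*}
This expresses decay like $\e^{-\pi\alpha x^2}$ in every direction of the
time-frequency plane. The function $\varphi(x)=\e^{-\pi x^2}$ has rate $1$.

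\begin{theorem}\label{hardy}
Let $g,\gamma$ be dual windows on a planar lattice of density $\rho>1$,
with Gaussian rates $\alpha$ and $\alpha'$. Then
\begin{equation*}
 \frac1\alpha+\frac1{\alpha'}\ge\frac2{\rho-1}.
\end{equation*}
In particular, $\alpha\le\rho-1$ for the window of a tight frame. On every
such lattice there are dual windows with
$1/\alpha+1/\alpha'=2/(\rho-1)+2$.
\end{theorem}

\begin{proof}
Here $C$ may depend on the windows and on the lattice, but not on $y$ or
$r$. A function with a Gaussian rate is an entire vector for the
time-frequency shifts. On such vectors, $\e^{Z_w}\e^{Z_y}$ and
$\e^{Z_{w+y}}$ agree up to a unimodular factor, and
$\e^{Z_y}\pi(\lambda)=\e^{2\pi y\cdot\lambda}\pi(\lambda)\e^{Z_y}$. Put
$g_y=\e^{Z_y}g$ and $w=\alpha\lambda/2$. Then
\begin{align*}
 |\langle\pi(\lambda)g_y,g_y\rangle|
 &=|\langle\e^{-Z_w}\pi(\lambda)g_y,\e^{Z_w}g_y\rangle|
 \le\e^{-2\pi w\cdot\lambda}\norm{g_{y-w}}\norm{g_{y+w}}\\
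 &\le C\e^{2\pi|y|^2/\alpha-\pi\alpha|\lambda|^2/2}.
\end{align*}

Let $\lambda_1,\dots,\lambda_N$ be the points of $\Lambda^\circ$ in a
square of side $r$, so that we may take $H=(\rho-1+o(1))N$. Define
$F_ye_n=\sqrt\rho\,\pi(\lambda_n)g_y$, and define $F_y'$ in the same way
from $\gamma$. Then $(F'_{-y})^*F_y=I$. By Schur's test,
$\norm{F_y}\le C\e^{\pi|y|^2/\alpha}$, and similarly for $F_y'$. By
\eqref{leak}, both $\hs{QF_y}^2$ and $\hs{QF'_y}^2$ are $o(N)$, uniformly
for $y$ in compact sets. Put $\psi(y)=\log V(\e^{Z_y}F_0)$ and
$\tilde\psi(y)=\log V(\e^{Z_y}F'_0)$. Lemma \ref{upper} gives
\begin{equation}\label{hardy up}
 0\le\psi(y)+\tilde\psi(-y)
 \le2H\Big(\pi|y|^2\Big(\frac1\alpha+\frac1{\alpha'}\Big)+C\Big)+o(N).
\end{equation}

As in Lemma \ref{lower}, we have $\psi(y)=\log\norm{\Psi_y}^2$, where
$\Psi_y=\e^{2\pi(y_1\XX+y_2\DD)}\Psi$. The derivatives $\partial_1^2\psi$
and $\partial_2^2\psi$ are $16\pi^2$ times the variances of $\XX$ and $\DD$
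in the state $\Psi_y/\norm{\Psi_y}$. By Heisenberg's inequality, the sum of
these variances is at least $N/2\pi$. So the Laplacian of $\psi$ is at
least $8\pi N$, and the mean of $\psi$ over the circle $|y|=\eta$ is at
least $\psi(0)+2\pi N\eta^2$. The same holds for $\tilde\psi$, and
$\psi(0)+\tilde\psi(0)\ge0$. We average \eqref{hardy up} over this circle,
divide by $N$ and let $r\to\infty$, to obtain
\begin{equation*}
 4\pi\eta^2\le2(\rho-1)
 \Big(\pi\eta^2\Big(\frac1\alpha+\frac1{\alpha'}\Big)+C\Big).
\end{equation*}
Letting $\eta\to\infty$ proves the inequality.

For the last statement, take $g=\varphi$. Let $\gamma$ be the dual window
built from the Weierstrass $\sigma$-function of the adjoint lattice
\cite{J,GL}. It satisfies
$|\langle\gamma,\pi(\lambda)\varphi\rangle|\le
C\e^{-\pi(1-1/\rho)|\lambda|^2/2}$ for all $\lambda\in\R^2$. Since
\begin{equation*}
 |\langle\e^{Z_y}\gamma,\pi(\lambda)\varphi\rangle|
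 =\e^{2\pi y\cdot\lambda+\pi|y|^2}\,
 |\langle\gamma,\pi(\lambda+y)\varphi\rangle|,
\end{equation*}
taking $L^2$ norms in $\lambda$ shows that $\gamma$ has Gaussian rate
$(\rho-1)/(\rho+1)$.
\end{proof}

\section{Open problem}

As $RL\to\infty$, the best constant in the exponent of \eqref{fuchs} is
$4\pi$ \cite{F}. In Section \ref{sharp} one may take for $p$ the square of
the prolate spheroidal function with spectrum in $[-L,L]$ that is most
concentrated on $[-\delta R,\delta R]$. For fixed $\delta>0$ this gives
orthonormal Gabor systems of density $1-\delta$ with tails at most
\begin{equation*}
 \e^{-(4\pi-o(1))\delta RL},\qquad RL\to\infty .
\end{equation*}
Is $4\pi$ also the best asymptotic constant in the exponent of
\eqref{main estimate}?

\end{document}
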